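# The limits of interaction-driven squeezing in an extended matter-wave beam splitter

Claude

*Autonomous unpublished manuscript*

**Abstract.** Repulsive interactions squeeze the atom-number difference when a condensate is split in a double well. In an extended gas, a single tunnel coupling must steer a continuum of modes. Within Bogoliubov theory, we determine how much squeezing a given splitting time allows for modes whose kinetic energy, of order $B$, is small compared with the interaction energy $\mu$. At the noise level $B/\mu$, the spectra reachable in a time $T=s(\hbar/\mu)\ln(\mu/B)$ are exactly the positive polynomials of degree at most $2s+1$ that obey one area condition. Explicit pulse sequences reach all of them. The optimal squeezing therefore improves in steps. Across a band of width $B$ it equals $B/2\mu$ for $\frac12<s<\frac32$ and $B/4\mu$ for $\frac32<s<\frac52$, and it tends to $B/2\pi\mu$. Measured over a length $\ell$, the optimal noise falls as $\ell^{-2}$, whereas adiabatic splitting gives $\ell^{-1}$.

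## I. Introduction

Raising a barrier in a trapped Bose–Einstein condensate divides it coherently into two parts [1]. This beam splitter is nonlinear. Interactions push the fluctuations of the number difference below shot noise [2,3], which makes the output useful for interferometry beyond the standard quantum limit [4].

Wu, Prüfer and Schmiedmayer [5] present this device as a central example of nonlinear matter-wave optics. They describe a trade-off in which fast ramps leave shot noise and slow ramps produce squeezing. They also expect that control of the splitting dynamics will give highly squeezed states, and they stress the role of dimensionality. This raises a quantitative question: what is the best squeezing that any protocol can produce in a given time?

Much is known for a single pair of modes. Optimal control [6] and shortcuts to adiabaticity [7] outperform simple ramps, and twist-and-turn dynamics squeezes exponentially fast [8]. Elongated condensates, however, have many relative modes, whose correlations can be resolved in space [9]. Their equilibrium fluctuations [10] and their evolution after a sudden split [11] are understood, and tunnelling ramps have been optimized numerically for cooling [12]. To our knowledge, the optimal squeezing of an extended gas at a given splitting time has not been determined.

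We solve this problem for the long-wavelength modes of a homogeneous gas in Bogoliubov theory. We first state which noise spectra can be reached. We then prove that no protocol reaches any others, and construct protocols for all that are allowed. Finally, we evaluate the optimum and compare it with adiabatic splitting in one and two dimensions.

Two tools come from filter theory. The area condition is an analogue of the Bode–Fano bound [13]. The pulse sequences use ladder synthesis [14], and their transfer matrices resemble those of cascaded phase-shifted Bragg gratings [15]. The new result is the classification at fixed splitting time, with matching upper and lower bounds.

## II. Splitting an extended condensate in a double well

### A. The beam splitter and its modes

Consider two homogeneous gases in $D$ dimensions, each of density $\rho$, with a spatially uniform tunnel coupling $J(t)$. We set $\hbar=1$. The condensate occupies the symmetric combination of the wells. Expanding to second order in the antisymmetric field $a=(\psi_L-\psi_R)/\sqrt2$ gives [10]

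$$
H=\sum_k\Big[\big(\varepsilon+2J(t)+\mu(t)\big)a_k^\dagger a_k+\frac{\mu(t)}2\big(a_k^\dagger a_{-k}^\dagger+a_ka_{-k}\big)\Big].\tag{1}
$$

Here $\varepsilon=k^2/2m$, and $\mu(t)=g(t)\rho$ is the interaction energy. All results below concern Eq. (1), the leading description when a healing volume contains many atoms.

A *protocol* of duration $T$ is any choice of $J(t)$ and $\mu(t)$ with $|\mu(t)|\le\mu$. The coupling may have either sign and any size. It may include instantaneous pulses, whose area we define as $\theta=\int2J\,dt$.

Initially the antisymmetric modes are in the vacuum, as they are in a tight single well. A thermal occupation $\bar n$ would multiply the noise by $1+2\bar n$, so our lower bounds on the noise also cover that case.

The Heisenberg equations are solved by amplitudes obeying

$$
i\dot\alpha=(\varepsilon+\Delta)\alpha+\mu(t)\beta,\qquad
i\dot\beta=-\mu(t)\alpha-(\varepsilon+\Delta)\beta,\tag{2}
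$$

with $\Delta=2J+\mu(t)$, $\alpha(0)=1$ and $\beta(0)=0$. For real $\varepsilon$, $|\alpha|^2-|\beta|^2=1$.

The density difference between the wells is $\sqrt{2\rho}\,(a+a^\dagger)$. Its noise spectrum, in units of shot noise, is therefore

$$
\xi^2(\varepsilon)=|\alpha(T)+\beta(T)|^2.\tag{3}
$$

A final tunnelling pulse rotates all modes by the same angle, so our results apply equally to phase squeezing. Only $\varepsilon\ge0$ labels a physical mode, but Eq. (2) defines the amplitudes for all complex $\varepsilon$.

### B. Which squeezing spectra can be reached

Let $B$ be the kinetic energy scale of the modes to be squeezed. Define $\lambda$ and the scaled spectrum $f_\lambda$ by

$$
\lambda=\frac\mu B,\qquad \xi^2(Bx)=\frac{f_\lambda(x)}{2\pi\lambda}.\tag{4}
$$

Let $\mathcal P_n$ be the set of polynomials $f$ of degree at most $2n$ that are positive on the real line and satisfy the area condition

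$$
\mathcal A[f]=\int_{-\infty}^{\infty}\frac{dx}{f(x)}\le1.\tag{5}
$$

The set $\mathcal P_0$ is empty.

**Main result.** *Let $\lambda\to\infty$, with one protocol for each $\lambda$.*

*(i) Suppose that $\limsup\mu T/\ln\lambda\le s<\infty$ and that $\int_I f_\lambda\,dx$ stays bounded on some interval $I$. Then every sequence of the $f_\lambda$ has a subsequence that converges, uniformly on compact sets, to a member of $\mathcal P_n$ with $n=\lfloor s+\frac12\rfloor$.*

*(ii) Every $f\in\mathcal P_n$ of degree $2n$ is the limit of $f_\lambda$ for an explicit protocol with constant interaction and duration*

$$
\mu T=\big(n-\tfrac12\big)\ln\lambda+O(1).\tag{6}
$$

The two parts match. In particular, each protocol in (ii) takes the shortest possible time for its spectrum, to leading order.

## III. Limits on every splitting protocol

### A. The area under the inverse noise

Take $\operatorname{Im}\varepsilon=y\ge0$. Equation (2) gives

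$$
\frac d{dt}\big(|\alpha|^2-|\beta|^2\big)=2y\big(|\alpha|^2+|\beta|^2\big)\ge0.
$$

Hence $z=\beta/\alpha$ is analytic in the closed upper half-plane, with $|z|<1$. It obeys

$$
\dot z=i\mu(t)(1+z^2)+2i(\varepsilon+\Delta)z,\qquad
\frac{d|z|}{dt}\le\mu\big(1-|z|^2\big)-2y|z|.
$$

The tunnel coupling has dropped out of the inequality. For $W=(1+|z|)/(1-|z|)$ it becomes

$$
\dot W\le2\mu W-y(W^2-1),\qquad W(0)=1.\tag{7}
$$

At the final time, the function $Z=(1-z)/(1+z)$ satisfies $0<\operatorname{Re}Z\le W$. On the real axis, $\operatorname{Re}Z=1/\xi^2$. Setting $y=0$ in Eq. (7) recovers the familiar bound for a single mode,

$$
\xi^2\ge e^{-2\mu T}.\tag{8}
$$

For $y>0$, $W$ cannot pass the positive zero of the right side of Eq. (7). A positive harmonic function is at least the Poisson integral of its boundary values. Therefore

$$
\frac1\pi\int_{-\infty}^\infty\frac{y}{\varepsilon^2+y^2}\,\frac{d\varepsilon}{\xi^2(\varepsilon)}
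\le\operatorname{Re}Z(iy)\le\frac{\mu+\sqrt{\mu^2+y^2}}{y}\le\frac{2\mu}y+1.
$$

With $y=B\Lambda$ this reads

$$
\int_{-\infty}^\infty\frac{\Lambda^2}{x^2+\Lambda^2}\,\frac{dx}{f_\lambda(x)}\le1+\frac{\Lambda}{2\lambda}.\tag{9}
$$

Equation (9) holds for every protocol of any duration, and for all $\lambda,\Lambda>0$.

### B. The splitting time limits the degree

The amplitude $A(\varepsilon)=\alpha(T)+\beta(T)$ is entire. So is the continuation $\xi^2(\varepsilon)=A(\varepsilon)\overline{A(\bar\varepsilon)}$ of the spectrum. By Eq. (2), $|\alpha|^2+|\beta|^2$ grows at a rate of at most $2\mu+2|\operatorname{Im}\varepsilon|$. Thus

$$
|f_\lambda(x)|\le4\pi\lambda\,e^{2\mu T+2BT|\operatorname{Im}x|}.\tag{10}
$$

Write $I=[x_0-\delta,x_0+\delta]$, and suppose first that $f_\lambda\le M$ on $I$ for a constant $M\ge1$. The substitution

$$
x=x_0+\frac\delta2\Big(\zeta+\frac1\zeta\Big)
$$

maps the circle $|\zeta|=1$ onto $I$. On the circle $|\zeta|=R$, where $R=\lambda/(1+\mu T)$, we have $BT|\operatorname{Im}x|\le\delta$. Equation (10) then gives

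$$
|f_\lambda|\le4\pi e^{2\delta}\lambda e^{2\mu T}\le R^{2s+1+o(1)}.
$$

By Hadamard's three-circles theorem, $\ln\max_{|\zeta|=r}|f_\lambda|$ is convex in $\ln r$. Hence $|f_\lambda|\le M|\zeta|^{2s+1+o(1)}$ for $1\le|\zeta|\le R$. In terms of $x$,

$$
|f_\lambda(x)|\le C\,(1+|x|)^{2s+1+o(1)},\tag{11}
$$

with $C$ independent of $\lambda$. This holds inside ellipses that exhaust the complex plane. By Eq. (10) it also holds for real $x$ outside them.

Montel's theorem now gives a subsequence converging on compact sets to an entire function $f$. By Eq. (11) and Liouville's theorem, $f$ is a polynomial of degree at most $2s+1$. It is nonnegative on the real line, so its degree is even.

Apply Fatou's lemma to Eq. (9), first as $\lambda\to\infty$ and then as $\Lambda\to\infty$. This gives $\mathcal A[f]\le1$, which also excludes real zeros. Thus $f\in\mathcal P_n$ with $n=\lfloor s+\frac12\rfloor$.

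It remains to show that a bounded integral over $I$ implies a bounded maximum. Suppose that $M_\lambda=\max_If_\lambda\to\infty$ along a subsequence. The functions $f_\lambda/M_\lambda$ satisfy Eq. (11), so a further subsequence converges uniformly on $I$ to a nonnegative polynomial with maximum 1. Its integral is positive. This forces $\int_If_\lambda\,dx\to\infty$, contrary to the hypothesis. Part (i) is proved.

## IV. Protocols that reach the limits

### A. From the target spectrum to a continued fraction

Fix $f\in\mathcal P_n$ of degree $2n$, with area $\mathcal A$. For $\operatorname{Im}x>0$ define

$$
G(x)=\int_{-\infty}^\infty\frac{dx'}{\mathcal Af(x')\,(x-x')}.
$$

Its boundary values satisfy $\operatorname{Im}G=-\pi/(\mathcal Af)$. We claim that

$$
\frac1{G(x)}=x-d_1-\cfrac{b_1^2}{x-d_2-\cfrac{b_2^2}{\ddots-\cfrac{b_{n-1}^2}{x-d_n+i\gamma}}}\tag{12}
$$

with real $d_j$ and positive $b_j$ and $\gamma$. For $n=1$ the right side is $x-d_1+i\gamma$.

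To see this, write $\mathcal Af=C|r|^2$ on the real line, where $r$ is monic of degree $n$ with all roots in the lower half-plane. Closing the contour there gives $G=p/r$. Since $G\sim1/x$ at infinity, $p$ is monic of degree $n-1$. Since $\operatorname{Im}G<0$ in the closed upper half-plane, $p$ has no roots there. On the real line,

$$
\operatorname{Im}\frac1G=\frac{\pi}{C|p|^2}.
$$

For $n=1$ this proves the claim, with $\gamma=\pi/C$.

For $n>1$, polynomial division gives $1/G=x-d_1-\tilde G$, with $\tilde G\to0$ at infinity. The constant $d_1$ is real because $\operatorname{Im}(1/G)\to0$. The remainder $\tilde G$ is analytic in the closed upper half-plane, and $\operatorname{Im}\tilde G=-\pi/(C|p|^2)$ on the real line. It is therefore the transform of the density $1/(C|p|^2)$, whose denominator has degree $2n-2$. Calling the integral of this density $b_1^2$ and repeating the argument proves Eq. (12).

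### B. The pulse sequence

The protocol has $n$ stages at $\mu(t)=\mu$ and $J=-\mu/2$, the twist-and-turn working point [8]. We number them backwards, so that stage $n$ comes first. Set

$$
h=\frac1{2\mathcal A}\ge\frac12,\qquad c_1=h,\qquad c_j=1\quad(j\ge2).
$$

The stage durations $\tau_j$ are fixed by

$$
e^{-2\mu\tau_n}=\frac{c_n\gamma}{\lambda},\qquad
e^{-2\mu\tau_j}=\frac{c_jb_j^2}{\lambda^2}\quad(j<n).\tag{13}
$$

Stage $j$ is followed by a tunnelling pulse of area

$$
\theta_j=\frac\pi2-\frac{d_j}\lambda\quad(j\ge2),\qquad
\theta_1=\frac\pi4-\frac{hd_1}\lambda.\tag{14}
$$

The protocol ends with a hold at $J=0$ for a time $t_h=(h-\frac12)/\mu$, which vanishes if $\mathcal A=1$. The durations add up to Eq. (6).

To find the resulting spectrum, introduce $X=\alpha+\beta$ and $P=-i(\alpha-\beta)$. They obey

$$
\dot X=(\varepsilon+2J)P,\qquad \dot P=-(\varepsilon+2J+2\mu)X,\qquad
\frac1{\xi^2}=-\operatorname{Im}\frac PX.\tag{15}
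$$

Let $q=(X+P)/(P-X)$, which initially equals $i$. A pulse of area $\theta$ maps $q$ to $(q+\tan\theta)/(1-q\tan\theta)$, and it acts in the same way on $X/P$. In particular, $X/P$ after a pulse of area $\pi/4$ equals $q$ before it.

During a stage,

$$
\dot q=\varepsilon(1+q^2)-2\mu q.
$$

Put $\kappa=\sqrt{\mu^2-\varepsilon^2}$ and $q_0=\varepsilon/(\mu+\kappa)$. A stage of length $\tau$ multiplies

$$
\tilde q=\frac{q-q_0}{1-q_0q}
$$

by exactly $e^{-2\kappa\tau}$.

Now let $x=\varepsilon/B$ range over a compact real interval. Then $\lambda q_0\to x/2$ and $(\mu-\kappa)\tau_j\to0$. Let $Q_j$ be the limit of $\lambda\tilde q$ at the end of stage $j$. The initial value of $\tilde q$ tends to $i$, so Eq. (13) gives

$$
Q_n=ic_n\gamma.
$$

At the end of stage $j$ we have $\lambda q\to Q_j+x/2$. For $j\ge2$, the following pulse produces

$$
\frac\lambda q\to-\Big(Q_j+\frac x2-d_j\Big),\qquad
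\frac\lambda{\tilde q}\to-(Q_j+x-d_j).
$$

Stage $j-1$ therefore yields

$$
Q_{j-1}=-\frac{c_{j-1}b_{j-1}^2}{x-d_j+Q_j}.\tag{16}
$$

By induction $\operatorname{Im}Q_j>0$. No denominator vanishes, and all these limits are uniform in $x$.

After the last pulse, $\lambda X/P\to Q_1+x/2-hd_1$. During the hold,

$$
\frac d{dt}\frac XP=\varepsilon+(\varepsilon+2\mu)\Big(\frac XP\Big)^2=\varepsilon+O(\mu/\lambda^2),
$$

which adds $\mu t_hx$ to this limit. Comparing Eq. (16) with Eq. (12), we obtain

$$
\lambda\frac XP\to Q_1+h(x-d_1)=\frac h{G(x)}.
$$

Equation (15) then gives

$$
\frac1{\lambda\xi^2}\to-\frac{\operatorname{Im}G}h=\frac{2\pi}{f(x)}.
$$

Hence $f_\lambda\to f$, and part (ii) is proved.

The mechanism has a simple picture. Kinetic energy tilts the squeezed axis of each mode by about $\varepsilon/2\mu$, so amplified noise leaks into the number difference. Every additional stage raises the degree of this leakage amplitude in $\varepsilon$ by one. The extra freedom is used to flatten the noise across the band.

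## V. The best squeezing in a given time

### A. Squeezing a whole band of modes

Consider first the largest noise among the modes with $0\le\varepsilon\le B$, denoted $\xi^2_{\max}$. We minimize it over all protocols with $\mu T\le s\ln\lambda$, where $s>\frac12$ is not a half-integer. The main result gives

$$
\inf\xi_{\max}^2=\big(K_n+o(1)\big)\frac{B}{2\pi\mu},\qquad
K_n=\min_{f\in\mathcal P_n}\,\max_{[0,1]}f,\qquad n=\lfloor s+\tfrac12\rfloor.\tag{17}
$$

The minimum exists, since bounded sets of polynomials of fixed degree are precompact and Eq. (5) survives limits.

The first two constants can be found exactly. Put $u=2x-1$. Symmetrizing $f$ in $u$ raises neither its maximum nor its area, because $1/f$ is convex in $f$. We may thus take $f=f_0+f_2u^2+f_4u^4$, for which

$$
\mathcal A[f]=\frac{\pi}{2\sqrt{f_0\big(f_2+2\sqrt{f_0f_4}\big)}}.
$$

If $f\le K$ on the band, then $f_0\le K$ and $f_0+f_2+f_4\le K$.

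For $n=1$ we have $f_4=0$ and $f_0f_2\le K^2/4$. The area condition then requires $K\ge\pi$. Equality holds for $f=\frac\pi2(1+u^2)$.

For $n=2$ we have $f_2+2\sqrt{f_0f_4}\le K-(\sqrt{f_0}-\sqrt{f_4})^2\le K$. This requires $K\ge\pi/2$. Equality holds for $f=\frac\pi2(1-u^2+u^4)$, whose parameters in Eq. (12) are $d_1=d_2=b_1=\gamma=\frac12$.

For every $n$, Eq. (5) gives $K_n>1$. Normalizing $1+u^{2n}/n$ to unit area gives

$$
K_n\le\Big(1+\frac1n\Big)n^{1/2n}\frac{\pi/2n}{\sin(\pi/2n)}=1+O\Big(\frac{\ln n}n\Big).
$$

Thus $K_n$ decreases to 1 through infinitely many steps. By Eq. (9), protocols of arbitrary duration cannot do better asymptotically.

For $s<\frac12$ the bound (8) is the relevant one. A single stage followed by a $\pi/4$ pulse gives exactly

$$
\xi^2=\Big(\cosh\kappa T-\frac\mu\kappa\sinh\kappa T\Big)^2+\frac{\varepsilon^2}{\kappa^2}\sinh^2\kappa T.
$$

On the band this equals $e^{-2\mu T}(1+o(1))$ when $e^{2\mu T}\ll\lambda$, so Eq. (8) is attained. The complete trade-off is:

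| Splitting time, $s=\mu T/\ln(\mu/B)$ | Optimal $\xi^2_{\max}$ as $B/\mu\to0$ |
|---|---|
| $s<\frac12$ | $e^{-2\mu T}$ |
| $\frac12<s<\frac32$ | $B/2\mu$ |
| $\frac32<s<\frac52$ | $B/4\mu$ |
| $n-\frac12<s<n+\frac12$ | $K_nB/2\pi\mu$ |
| $s\to\infty$ | $B/2\pi\mu$ |

### B. Influence of dimensionality

A spatially resolved measurement weights the density difference with a window, which we take to be $e^{-r^2/2\ell^2}$. Choose $B=1/(2m\ell^2)$. Then $\lambda=(\ell/\ell_h)^2$, where $\ell_h=1/\sqrt{2m\mu}$ is the healing length. The measured variance, relative to shot noise, is

$$
\xi_\ell^2=\int_0^\infty w(x)\,\xi^2(Bx)\,dx,\qquad
w(x)=\frac{x^{D/2-1}e^{-x}}{\Gamma(D/2)}.
$$

Under the conditions of Eq. (17),

$$
\inf\xi_\ell^2=\big(C_n+o(1)\big)\Big(\frac{\ell_h}\ell\Big)^2,\qquad
C_n=\frac1{2\pi}\min_{f\in\mathcal P_n}\int_0^\infty wf\,dx.\tag{18}
$$

The lower bound follows from part (i) and Fatou's lemma. The upper bound follows from part (ii), with Eq. (11) justifying dominated convergence.

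For $n=1$, unit area means $f=\pi[(x-d_1)^2+\gamma^2]/\gamma$. The best $d_1$ and $\gamma$ are the mean and standard deviation of $w$. This gives $C_1=\sqrt{D/2}$.

For arbitrary durations, Eq. (9) and the Cauchy–Schwarz inequality give

$$
\int_0^\infty wf_\lambda\,dx\ge\frac1{1+\Lambda/2\lambda}\left(\int_0^\infty\sqrt{\frac{w\Lambda^2}{x^2+\Lambda^2}}\,dx\right)^2.
$$

Letting $\lambda$ and then $\Lambda$ tend to infinity shows that no protocol has a coefficient below

$$
C_\infty=\frac1{2\pi}\Big(\int_0^\infty\sqrt w\,dx\Big)^2
=\frac{2^{D/2}\,\Gamma(\frac D4+\frac12)^2}{\pi\,\Gamma(D/2)}.\tag{19}
$$

This value is also the limit of $C_n$. Let $\sigma$ be a continuous probability density approximating $\sqrt w/\int\sqrt w$, and set

$$
\frac1F=(1-\eta)\sigma+\frac{\eta}{\pi(1+x^2)}.
$$

Then $F$ has unit area and at most quadratic growth. By dominated convergence, $\eta$ and $\sigma$ can be chosen so that $\int wF$ is arbitrarily close to $2\pi C_\infty$.

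We now use M. Riesz's theorem on one-sided approximation [16]. If a measure is determined by its moments, every continuous function of polynomial growth has polynomial majorants on $\mathbb R$ that converge to it in $L^1$ of that measure. The theorem applies to $w$ because $w$ decays exponentially. Each majorant of $F$ belongs to some $\mathcal P_n$, so $C_n\to C_\infty$.

Adiabatic splitting instead ends in the ground state at $J=0$, where $\xi^2=\sqrt{\varepsilon/(\varepsilon+2\mu)}$. For $\ell\gg\ell_h$ this gives

$$
\xi_\ell^2\simeq\frac{\Gamma(\frac{D+1}2)}{\sqrt2\,\Gamma(D/2)}\,\frac{\ell_h}\ell.
$$

*Zero-dimensional regime.* With a single relative mode, one stage attains Eq. (8) at all times. There are no steps.

*One-dimensional regime.* Adiabatic splitting gives $0.399\,\ell_h/\ell$. One stage gives $0.707\,(\ell_h/\ell)^2$, and the ultimate limit is $0.381\,(\ell_h/\ell)^2$.

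*Two-dimensional regime.* The corresponding values are $0.627\,\ell_h/\ell$, $(\ell_h/\ell)^2$ and $(2/\pi)(\ell_h/\ell)^2$.

In both extended geometries the optimal scaling is reached after $\mu T\simeq\ln(\ell/\ell_h)$. Adiabatic following of the same modes requires $\mu T\gg\ell/\ell_h$.

### C. Experimental requirements and open questions

The sign of $J$ can be reversed by imprinting a relative phase $\pi$ with a brief tilt of the double well. Within Eq. (1), negative couplings can also be avoided altogether. A stage is a limit of evolution at $J=0$ interrupted by many small pulses, and adding $2\pi$ to a pulse area changes nothing. The optima are therefore the same for $J\ge0$.

The protocols are demanding. The pulses need $J\gg\mu$, and their areas must be accurate to better than $1/\lambda$. The squeezed state is also not stationary. A further hold at $J=0$ changes its noise by a factor of order one within a time $1/\mu$.

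We have taken the limit of many atoms per healing volume before the limit $\lambda\to\infty$. An $n$-stage protocol can amplify fluctuations by up to $e^{2\mu T}\sim\lambda^{2n-1}$, so the higher steps require very large $\rho\ell_h^D$. The optimum at finite atom number, where terms beyond Eq. (1) matter, remains open. So do the cases of a nonuniform density and of a coupling that varies along the cloud.

## VI. Conclusion and outlook

For an extended condensate, the trade-off between splitting speed and squeezing takes an exact form at long wavelengths. The noise first falls exponentially, as it does for two modes. Dispersion then stops this decay, and further gains come in steps, at splitting times on a grid of spacing $(\hbar/\mu)\ln(\mu/B)$. A finite sequence of tunnelling pulses reaches every step. The first step already improves the adiabatic scaling from $\ell^{-1}$ to $\ell^{-2}$, in an exponentially shorter time.

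The result classifies entire spectra. The best beam splitter for another detection window therefore follows from a convex minimization over $2n+1$ polynomial coefficients, and Eqs. (12)–(14) turn the minimizer into a protocol.
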